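# On the convergence of the stochastic Magnus expansion: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamm, Pagliarani and Pascucci proved that the Magnus expansion of a linear Itô system with bounded, progressively measurable coefficients converges up to a positive stopping time $\tau$, and that $P(\tau\le t)\le Ct$. Their proof goes through holomorphic stochastic flows, Kolmogorov's continuity theorem and Morrey's inequality. We prove the same theorem from Itô's formula for polynomials, the $L^2$ estimate for Picard's iteration and the power series of the logarithm. The constant $C$ is explicit and does not depend on the dimension. As a complement, we show that our stopping time satisfies $P(\tau\le t)\le e^{-c/t}$ for small $t$, and that this is optimal up to the value of $c$.

## 1 Introduction

The Magnus expansion (ME) writes the solution of a linear differential equation as the exponential of a series of iterated integrals of commutators. A version for Itô equations with random coefficients was established by Kamm, Pagliarani and Pascucci [8]. The purpose of this note is to give a short and self-contained proof of their convergence theorem.

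Let $\mathcal M$ be the space of real $d\times d$ matrices and let $W=(W^1,\dots,W^q)$ be a standard Brownian motion. The equation in question is

$$
dX_t=B_tX_t\,dt+A^{(j)}_tX_t\,dW^j_t,\qquad X_0=I, \tag{1.1}
$$

where $A^{(1)},\dots,A^{(q)},B$ are $\mathcal M$-valued processes. Terms containing $dW^j$ are always summed over $j=1,\dots,q$.

Without noise, Magnus' formula [11] gives $X_t=e^{Y_t}$ for small $t$, with

$$
Y_t=\int_0^tB_s\,ds+\frac12\int_0^t\!\!\int_0^s[B_s,B_u]\,du\,ds+\cdots,\qquad [M,N]:=MN-NM.
$$

With noise, the size of the terms depends on the Brownian path, so the interval of convergence has to be random.

### 1.1 Description of the main result

The terms $Y^{(n)}$ of the stochastic ME are defined by a recursion, which we recall in Section 2.2. It begins with $Y^{(0)}=0$ and

$$
\begin{aligned}
Y^{(1)}_t&=\int_0^tB_s\,ds+\int_0^tA^{(j)}_s\,dW^j_s,\\
Y^{(2)}_t&=\frac12\int_0^t\Big([B_s,Y^{(1)}_s]-\sum_{j=1}^q\big(A^{(j)}_s\big)^2\Big)ds+\frac12\int_0^t[A^{(j)}_s,Y^{(1)}_s]\,dW^j_s .
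\end{aligned}
$$

We write $|\cdot|$ for the Frobenius norm and $\|\cdot\|$ for the spectral norm, so that $|MN|\le|M|\,\|N\|\le|M|\,|N|$. For a process $M$, let $\|M\|_T$ be the essential supremum of $|M|$ on $[0,T]\times\Omega$. We set

$$
a^2:=\sum_{j=1}^q\|A^{(j)}\|_T^2,\qquad b:=\|B\|_T,\qquad K:=8a^2+2Tb^2 .
$$

As usual, the filtration contains the null sets, and stochastic integrals are taken in their continuous versions.

**Theorem 1.1** (cf. [8, Theorem 1.1]). *On a filtered probability space $(\Omega,\mathcal F,P,(\mathcal F_t)_{t\ge0})$ carrying $W$, let $A^{(1)},\dots,A^{(q)},B$ be bounded and progressively measurable. Fix $T>0$ and let $X$ be the unique strong solution of (1.1) on $[0,T]$. Then there is a stopping time $\tau$, with $0<\tau\le T$, such that:*

*(i) almost surely, for every $t<\tau$, there is a real matrix $Y_t$ with $X_t=e^{Y_t}$;*

*(ii) almost surely, for every $t<\tau$, this matrix is the sum of the absolutely convergent series*
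$$
Y_t=\sum_{n=0}^\infty Y^{(n)}_t;
$$

*(iii) with $C:=\max\{3K,1/T\}$,*
$$
P(\tau\le t)\le Ct,\qquad t\in[0,T].
$$

The proof has three steps.

1. As an identity of formal power series, $\exp\big(\sum_nY^{(n)}z^n\big)=\sum_nX^{(n)}z^n$, where the $X^{(n)}$ are the increments of Picard's iteration for (1.1). No question of convergence arises here.
2. The Picard estimate shows that the scalar process $V=\sum_{n\ge1}2^n|X^{(n)}|^2$ is continuous, with $E\big[\sup_{s\le t}V_s\big]\le e^{2Kt}-1$. We let $\tau$ be the first time $V$ reaches $1$. Then (iii) is Markov's inequality.
3. Before $\tau$ we have $\sum_{n\ge1}|X^{(n)}_t|<1$. Hence the logarithm of the Picard series converges absolutely at $z=1$, which gives (i) and (ii).

### 1.2 Review of the literature and comparison

The ingredients come from two lines of work.

The first is deterministic; see [2] for a survey. Majorizing the logarithm of the Picard (or Dyson) series is the classical route to convergence of the ME when $\int_0^t\|B_s\|\,ds<\log2$. This argument is recalled by Moan and Niesen [12, Section 2] and by Lakos [9], who also separates the formal identity from the substitution $z=1$. Step 3 is this argument. Moan and Niesen reach the sharp constant $\pi$ by a different method, based on the analytic dependence of the solution on a complex parameter.

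The second line is stochastic. For autonomous Stratonovich equations, Ben Arous [1] proved convergence of stochastic Taylor and exponential series up to a positive random time, using $L^2$ bounds on iterated integrals. Step 2 is in the same spirit. Castell [3] obtained tail estimates for the remainders. Lord, Malham and Wiese [10] construct the ME as the logarithm of the Picard series and study its truncations for constant coefficients. Formal logarithms of Itô series are computed by quasi-shuffle methods in [4, 5], and Itô calculus on formal tensor series is used systematically in [6].

The closest work is [8] itself (see also [7, Chapter 2]). To our knowledge, it contains the only earlier proof of Theorem 1.1. That proof has the same architecture as the one of Moan and Niesen. The coefficients are multiplied by complex parameters $(\varepsilon,\delta)$, and the solution is shown to be holomorphic in them. Since a stochastic equation is solved only up to a null set for each value of the parameters, this requires $L^p$ estimates and a refined Kolmogorov theorem. The Taylor coefficients of the logarithm must then be identified with the Magnus terms. Finally, (iii) requires a supremum over a ball of $\mathbb C^2$, which is controlled through moments of the derivatives of the flow and Morrey's inequality.

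None of these steps is needed below. We deal with countably many processes and only with second moments, and we never solve an equation for the sum of the Magnus series. Our contribution is the observation that the classical arguments just listed, joined by the process $V$, give the whole theorem. The statement and the Magnus recursion are due to [8], as is the second formula in Lemma 2.1, but no result of that paper is assumed. From stochastic calculus we use only Itô's formula, Itô's isometry and Doob's $L^2$ inequality.

Section 2 contains the complete proof of Theorem 1.1. Section 3, which is not needed for it, sharpens (iii) and gives an example.

## 2 The Itô-stochastic ME

### 2.1 Preliminaries

Bold letters denote formal power series $\mathbf U=\sum_{n\ge0}U^{(n)}z^n$ with coefficients in $\mathcal M$, in a scalar indeterminate $z$. Derivatives and integrals act coefficientwise. Let $\mathcal A_0$ be the set of series with $U^{(0)}=0$. For $\mathbf U\in\mathcal A_0$, each coefficient of

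$$
e^{\mathbf U}=\sum_{k\ge0}\frac{\mathbf U^k}{k!},\qquad \log(I+\mathbf U)=\sum_{k\ge1}\frac{(-1)^{k+1}}{k}\mathbf U^k
$$

is a finite sum, and $\exp:\mathcal A_0\to I+\mathcal A_0$ and $\log$ are inverse to each other.

For $\mathbf Y,\mathbf M\in\mathcal A_0$, put $\operatorname{ad}_{\mathbf Y}\mathbf M:=[\mathbf Y,\mathbf M]$ and

$$
\mathcal L_{\mathbf Y}(\mathbf M):=\sum_{n\ge0}\frac{\operatorname{ad}^n_{\mathbf Y}\mathbf M}{(n+1)!},\qquad
\mathcal Q_{\mathbf Y}(\mathbf M):=\mathcal L_{\mathbf Y}(\mathbf M)^2+\sum_{n,m\ge0}\frac{[\operatorname{ad}^n_{\mathbf Y}\mathbf M,\operatorname{ad}^m_{\mathbf Y}\mathbf M]}{(n+m+2)(n+1)!\,m!}.
$$

These sums are also finite in each degree. The Bernoulli numbers are defined by $x/(e^x-1)=\sum_n\beta_nx^n/n!$. Therefore $\mathcal L_{\mathbf Y}$ is always invertible, with

$$
\mathcal L_{\mathbf Y}^{-1}=\sum_{n\ge0}\frac{\beta_n}{n!}\operatorname{ad}^n_{\mathbf Y}.
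$$

**Lemma 2.1.** *For $\mathbf Y,\mathbf M\in\mathcal A_0$,*

$$
\partial_s e^{\mathbf Y+s\mathbf M}\big|_{s=0}=\mathcal L_{\mathbf Y}(\mathbf M)\,e^{\mathbf Y},\qquad
\partial_s^2 e^{\mathbf Y+s\mathbf M}\big|_{s=0}=\mathcal Q_{\mathbf Y}(\mathbf M)\,e^{\mathbf Y}.
$$

*Proof.* We use the standard device of an auxiliary real variable $u$. Set

$$
\mathbf Z=\mathbf Y+s\mathbf M,\qquad \mathbf H=e^{u\mathbf Z},\qquad \mathbf F=(\partial_s\mathbf H)\mathbf H^{-1},\qquad \mathbf G=\mathbf H\mathbf M\mathbf H^{-1}.
$$

All coefficients of these series are polynomials in $(u,s)$. Since $\partial_u\mathbf H=\mathbf H\mathbf Z=\mathbf Z\mathbf H$ and $\partial_s\mathbf H=\mathbf F\mathbf H$, the product rule gives

$$
\partial_u\mathbf G=[\mathbf Z,\mathbf G],\qquad \partial_s\mathbf G=[\mathbf F,\mathbf G],\qquad
\partial_u\mathbf F=\partial_s(\mathbf H\mathbf Z)\mathbf H^{-1}-(\partial_s\mathbf H)\mathbf Z\mathbf H^{-1}=\mathbf G .
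$$

At $u=0$ we have $\mathbf G=\mathbf M$ and $\mathbf F=0$. Hence, at $s=0$,

$$
\mathbf G=\sum_{m\ge0}\frac{u^m}{m!}\operatorname{ad}^m_{\mathbf Y}\mathbf M,\qquad
\mathbf F=\sum_{n\ge0}\frac{u^{n+1}}{(n+1)!}\operatorname{ad}^n_{\mathbf Y}\mathbf M .
$$

Taking $u=1$ gives the first formula. The second follows by inserting these two series into

$$
\partial_s^2\mathbf H=(\mathbf F^2+\partial_s\mathbf F)\mathbf H,\qquad \partial_s\mathbf F\big|_{u=1}=\int_0^1[\mathbf F,\mathbf G]\,du.\qquad\square
$$

### 2.2 The formal expansion

The Magnus terms are the coefficients of the $\mathcal A_0$-valued process $\mathbf Y_t=\sum_{n\ge1}Y^{(n)}_tz^n$ defined by

$$
\begin{gathered}
d\mathbf Y_t=\boldsymbol\mu_t\,dt+\boldsymbol\sigma^j_t\,dW^j_t,\qquad \mathbf Y_0=0,\\
\boldsymbol\sigma^j_t=\mathcal L^{-1}_{\mathbf Y_t}\big(zA^{(j)}_t\big),\qquad
\boldsymbol\mu_t=\mathcal L^{-1}_{\mathbf Y_t}\Big(zB_t-\frac12\sum_{j=1}^q\mathcal Q_{\mathbf Y_t}(\boldsymbol\sigma^j_t)\Big).
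\end{gathered}\tag{2.1}
$$

This is an explicit recursion. Indeed, the coefficients of $z^n$ in $\boldsymbol\sigma^j$ and $\boldsymbol\mu$ are polynomials in $A^{(1)},\dots,A^{(q)},B$ and $Y^{(1)},\dots,Y^{(n-1)}$. By induction they are progressively measurable and pathwise bounded on $[0,T]$, so each $Y^{(n)}$ is a continuous Itô process on $[0,T]$.

**Remark 2.2.** These are the terms of [8, Section 2.2]. The recursion given there is (2.1), with $\varepsilon A^{(j)}$ and $\delta B$ in place of $zA^{(j)}$ and $zB$, written out coefficient by coefficient. In the notation of that paper, $S^{k,l,i}(M)$ and $Q^{k,l,j}$ are the coefficients of $\varepsilon^k\delta^l$ in $\operatorname{ad}^i_{\mathbf Y}M$ and $\mathcal Q_{\mathbf Y}(\boldsymbol\sigma^j)$, respectively. The $n$-th term is then defined as $\sum_{r=0}^nY^{(r,n-r)}$, which amounts to setting $\varepsilon=\delta=z$.

Write (1.1) as $X=I+\Gamma X$, where

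$$
(\Gamma U)_t:=\int_0^tB_sU_s\,ds+\int_0^tA^{(j)}_sU_s\,dW^j_s .
$$

**Proposition 2.3.** *Let $X^{(n)}_t$ be the coefficient of $z^n$ in $e^{\mathbf Y_t}$. Then $X^{(0)}=I$ and $X^{(n)}=\Gamma X^{(n-1)}$ for $n\ge1$.*

*Proof.* Each $X^{(n)}$ is a polynomial in the entries of $Y^{(1)},\dots,Y^{(n)}$, so the finite-dimensional Itô formula applies to it. The directional derivatives that occur are those of Lemma 2.1. Thus, coefficientwise,

$$
\begin{aligned}
de^{\mathbf Y_t}&=\Big(\mathcal L_{\mathbf Y_t}(\boldsymbol\mu_t)+\frac12\sum_{j=1}^q\mathcal Q_{\mathbf Y_t}(\boldsymbol\sigma^j_t)\Big)e^{\mathbf Y_t}\,dt+\mathcal L_{\mathbf Y_t}(\boldsymbol\sigma^j_t)\,e^{\mathbf Y_t}\,dW^j_t\\
&=zB_te^{\mathbf Y_t}\,dt+zA^{(j)}_te^{\mathbf Y_t}\,dW^j_t,
\end{aligned}
$$

where the second equality is (2.1). Since $e^{\mathbf Y_0}=I$, comparing the coefficients of $z^n$ gives the claim. $\square$

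### 2.3 Convergence analysis

We need two standard facts, one deterministic and one probabilistic. For a formal series $\mathbf U$, put $|\mathbf U|_1:=\sum_n|U^{(n)}|$. When this is finite, put $\mathbf U(1):=\sum_nU^{(n)}$.

**Lemma 2.4.** *If $\mathbf Y\in\mathcal A_0$ and $|e^{\mathbf Y}-I|_1<1$, then $|\mathbf Y|_1<\infty$ and $e^{\mathbf Y(1)}=(e^{\mathbf Y})(1)$.*

*Proof.* The norm $|\cdot|_1$ is submultiplicative. With $\mathbf U=e^{\mathbf Y}-I$ we have $\mathbf Y=\log(I+\mathbf U)$, so

$$
|\mathbf Y|_1\le\sum_{k\ge1}\frac{|\mathbf U|_1^k}{k}<\infty .
$$

Consequently the series $\sum_k\mathbf Y^k/k!$ converges absolutely for $|\cdot|_1$. Evaluation at $z=1$ is linear, multiplicative and continuous for this norm, so it can be applied term by term. $\square$

**Lemma 2.5.** *For $n\ge1$ and $t\in[0,T]$,*

$$
E\Big[\sup_{s\le t}|X^{(n)}_s|^2\Big]\le\frac{(Kt)^n}{n!}. \tag{2.2}
$$

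*Almost surely, $\sum_{n\ge0}X^{(n)}$ converges uniformly on $[0,T]$. Its sum is the unique strong solution $X$ of (1.1).*

*Proof.* Let $U$ be progressively measurable, with $E\int_0^T\|U_s\|^2ds<\infty$. Apply Cauchy–Schwarz to the Lebesgue integral in $\Gamma U$, and Doob's inequality and Itô's isometry to the stochastic integral. This gives

$$
E\Big[\sup_{s\le t}|(\Gamma U)_s|^2\Big]\le(2tb^2+8a^2)\int_0^tE\|U_s\|^2\,ds\le K\int_0^tE\|U_s\|^2\,ds. \tag{2.3}
$$

Since $\|X^{(0)}\|=1$, the bound (2.2) follows by induction from Proposition 2.3.

The square roots of the bounds (2.2) are summable. Hence $\sum_nX^{(n)}$ converges uniformly almost surely, and also in the norm $(E\sup_{s\le T}|\cdot|^2)^{1/2}$. By (2.3), $\Gamma$ is continuous for this norm, so the sum solves $X=I+\Gamma X$. For uniqueness, stop the difference of two solutions when its norm reaches $1$. By (2.3) and Gronwall's lemma the stopped process vanishes, and therefore so does the difference. $\square$

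**Proof of Theorem 1.1.** Define

$$
V_t:=\sum_{n\ge1}2^n|X^{(n)}_t|^2,\qquad \tau:=\inf\{t\in[0,T]: V_t\ge1\}\wedge T. \tag{2.4}
$$

By (2.2),

$$
E\Big[\sum_{n\ge1}2^n\sup_{s\le t}|X^{(n)}_s|^2\Big]\le e^{2Kt}-1,\qquad t\in[0,T]. \tag{2.5}
$$

So the series defining $V$ converges uniformly on $[0,T]$ outside a null set, on which we put $V\equiv0$. Then $V$ is continuous and adapted, with $V_0=0$. It follows that $\tau$ is a strictly positive stopping time.

*Parts (i) and (ii).* Fix $\omega$ outside this null set and that of Lemma 2.5, and let $t<\tau(\omega)$. By Cauchy–Schwarz,

$$
|e^{\mathbf Y_t}-I|_1=\sum_{n\ge1}|X^{(n)}_t|\le\Big(\sum_{n\ge1}2^{-n}\Big)^{1/2}V_t^{1/2}<1 .
$$

By Lemma 2.4, the series of real matrices $Y_t:=\sum_nY^{(n)}_t$ converges absolutely, and $e^{Y_t}=\sum_nX^{(n)}_t$. By Lemma 2.5, the last sum is $X_t$.

*Part (iii).* For $t<T$, Markov's inequality and (2.5) give

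$$
P(\tau\le t)=P\Big(\sup_{s\le t}V_s\ge1\Big)\le\min\{1,e^{2Kt}-1\}\le\frac{2Kt}{\log2}\le3Kt .
$$

For $t=T$, the bound holds because $CT\ge1$. $\square$

**Remark 2.6.** Evaluating $\mathbf Y_t=\log e^{\mathbf Y_t}$ at $z=1$ shows that $Y_t=\sum_{k\ge1}(-1)^{k+1}(X_t-I)^k/k$. Thus $Y_t$ is the principal logarithm of $X_t$, as in [8].

## 3 The distribution of the convergence time

### 3.1 An exponential estimate

The process $V$ is bounded up to time $\tau$. This improves (iii) considerably for small $t$.

**Proposition 3.1.** *Let $a>0$ and let $\tau$ be as in (2.4). If $0<t<T$ and $8(a^2+b)t\le1$, then*

$$
P(\tau\le t)\le\exp\Big(-\frac1{128\,a^2t}\Big).
$$

*Proof.* Let $V^N$ be the $N$-th partial sum of $V$, and let $\langle\cdot,\cdot\rangle$ be the Frobenius inner product. By Proposition 2.3 and Itô's formula, $dV^N=\alpha\,dt+\gamma^j\,dW^j$, where

$$
\alpha=\sum_{n=1}^N2^n\Big(2\langle X^{(n)},BX^{(n-1)}\rangle+\sum_{j=1}^q|A^{(j)}X^{(n-1)}|^2\Big),\qquad
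\gamma^j=2\sum_{n=1}^N2^n\langle X^{(n)},A^{(j)}X^{(n-1)}\rangle .
$$

On $[0,\tau]$ we have $V\le1$ and $\sum_{n\ge1}2^n\|X^{(n-1)}\|^2\le2(1+V)\le4$. By Cauchy–Schwarz, $\alpha\le4(a^2+b)$ and $\sum_j(\gamma^j)^2\le16a^2$ almost everywhere on this interval.

For $\lambda>0$, the stochastic exponential of $\lambda\int_0^{\cdot\wedge\tau}\gamma^j\,dW^j$ has expectation at most one. Therefore

$$
E\big[e^{\lambda V^N_{t\wedge\tau}}\big]\le e^{4\lambda(a^2+b)t+8\lambda^2a^2t}\le e^{\lambda/2+8\lambda^2a^2t}.
$$

Let $N\to\infty$ by monotone convergence. Since $V_{t\wedge\tau}=1$ on $\{\tau\le t\}$, we obtain $P(\tau\le t)\le e^{-\lambda/2+8\lambda^2a^2t}$. Now take $\lambda=1/(32a^2t)$. $\square$

### 3.2 Example: loss of the real logarithm

In general, no other choice of stopping time improves the order $1/t$ in the exponent. As in the deterministic example of [12, Example 2], the obstruction is a rotation by the angle $\pi$.

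Take $d=2$, $q=1$ and $B=0$. Let $\eta$ be the first time at which $|W|=\pi$, and set

$$
A_t=J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\quad\text{for }t\le\eta,\qquad
A_t=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\quad\text{for }t>\eta .
$$

By Itô's formula, $X_t=e^{t/2}e^{JW_t}$ for $t\le\eta$, so that $X_\eta=-e^{\eta/2}I$. For $t>\eta$,

$$
X_t=-e^{\eta-t/2}\begin{pmatrix}e^{W_t-W_\eta}&0\\0&e^{W_\eta-W_t}\end{pmatrix}.
$$

If $W_t\ne W_\eta$, this matrix has no real logarithm. Indeed, a logarithm would commute with $X_t$ and hence be diagonal, and its exponential would have positive diagonal entries.

Almost surely, such times $t$ accumulate at $\eta$ from the right. Every stopping time $\tau'\le T$ with property (i) therefore satisfies $\tau'\le\eta$ almost surely, and

$$
P(\tau'\le t)\ge P(|W_t|\ge\pi)=\exp\Big(-\frac{\pi^2+o(1)}{2t}\Big)\qquad\text{as }t\to0^+ .
$$

## References

[1] G. Ben Arous, Flots et séries de Taylor stochastiques, *Probab. Theory Related Fields* 81 (1989), 29–77.

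[2] S. Blanes, F. Casas, J. A. Oteo and J. Ros, The Magnus expansion and some of its applications, *Phys. Rep.* 470 (2009), 151–238.

[3] F. Castell, Asymptotic expansion of stochastic flows, *Probab. Theory Related Fields* 96 (1993), 225–239.

[4] K. Ebrahimi-Fard, S. J. A. Malham, F. Patras and A. Wiese, Flows and stochastic Taylor series in Itô calculus, arXiv:1504.07226.

[5] K. Ebrahimi-Fard and F. Patras, Quasi-shuffle algebras in non-commutative stochastic calculus, arXiv:2004.06945.

[6] P. K. Friz, P. Hager and N. Tapia, Unified signature cumulants and generalized Magnus expansions, arXiv:2102.03345.

[7] K. Kamm, *A Unified Model for XVA, including Interest Rates and Rating*, PhD thesis, Università di Bologna, 2023.

[8] K. Kamm, S. Pagliarani and A. Pascucci, On the stochastic Magnus expansion and its application to SPDEs, *J. Sci. Comput.* 89 (2021); arXiv:2001.01098.

[9] G. Lakos, Convergence estimates for the Magnus expansion I. Banach algebras, arXiv:1709.01791.

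[10] G. Lord, S. J. A. Malham and A. Wiese, Efficient strong integrators for linear stochastic systems, arXiv:0708.2850.

[11] W. Magnus, On the exponential solution of differential equations for a linear operator, *Comm. Pure Appl. Math.* 7 (1954), 649–673.

[12] P. C. Moan and J. Niesen, Convergence of the Magnus series, *Found. Comput. Math.* 8 (2008), 291–301; arXiv:math/0609198.
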